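\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\add}{\mathsf{add}\hspace{.01in}}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathscr X}
\newcommand{\E}{\mathbb E}

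\begin{document}

\title{Completions in relative cluster tilting theory without mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\R$ be a rigid subcategory of a Krull-Schmidt triangulated category. Liu, Pan and Zhou proved that an almost complete two-term weak $\R[1]$-cluster tilting subcategory can be completed in exactly two ways, and lies in no other two-term weak $\R[1]$-cluster tilting subcategory. We give a short self-contained proof of this theorem. It needs no mutation theory, no reduction and no counting of summands. They are replaced by a comparison of two morphisms which factor through each other. The proof also shows that the finiteness hypothesis of the theorem is necessary.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A basic question of tilting theory asks in how many ways a deleted indecomposable summand can be replaced. For tilting modules there are at most two ways \cite{HU,RS}. There are exactly two for cluster tilting objects in cluster categories \cite{BMRRT}, for cluster tilting and maximal rigid subcategories of $2$-Calabi-Yau triangulated categories \cite{IY,ZZ}, and for support $\tau$-tilting pairs and two-term silting complexes over a finite dimensional algebra \cite{AIR,DF}.

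Relative cluster tilting theory, developed in \cite{YZ,YZZ,FGL,ZhZ}, gives a common setting for the latter results. Fix a rigid subcategory $\R$ of a Krull-Schmidt triangulated category $\C$. An $\R[1]$-functorially finite two-term $\R[1]$-rigid subcategory $\X$ has a co-Bongartz completion $\M_\X$ and a Bongartz completion $\N_\X$. These notions are recalled in Sections 2 and 3. Liu, Pan and Zhou \cite{LPZ} studied the following situation.

\begin{defn}\label{almost}
A two-term $\R[1]$-rigid subcategory $\X$ is an \emph{almost complete} two-term weak $\R[1]$-cluster tilting subcategory when
\begin{itemize}
\item[(a)] it is $\R[1]$-functorially finite, and
\item[(b)] $\add(\X\cup\{W\})$ is two-term weak $\R[1]$-cluster tilting for some indecomposable $W\notin\X$.
\end{itemize}
The subcategories $\add(\X\cup\{W\})$ which arise in (b) are the \emph{completions} of $\X$.
\end{defn}

Our aim is a simple proof of their theorem \cite[Theorems 1.4 and 4.4]{LPZ}.

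\begin{thm}\label{intro-main}{\rm (see Theorem \ref{main})}
If $\X$ is almost complete, then $\M_\X$ and $\N_\X$ are two different completions of $\X$, and no other two-term weak $\R[1]$-cluster tilting subcategory contains $\X$.
\end{thm}

The difficulty is that (b) concerns only one subcategory containing $\X$. A priori another one could have many indecomposable objects outside $\X$. Earlier work excludes this in three ways.

The first way is to count. Kimura's short argument for two-term complexes over a ring \cite[Lemma 2.10]{K} starts from the fact that all basic silting complexes have the same number of summands. This comes from the theorem of Aihara and Iyama that these summands form a basis of the Grothendieck group \cite[Theorem 2.27]{AI}. The second way is reduction. Gorsky, Nakaoka and Palu \cite[Theorem 1.3 and Section 4]{GNP} use it in $0$-Auslander extriangulated categories, of which $\R*\R[1]$ is an example; see also Pan and Zhu \cite{PZ}. The third way is mutation. Liu, Pan and Zhou construct exchange triangles in both directions, prove that $(\M_\X,\N_\X)$ is a mutation pair, and use this to match the indecomposable objects of the two subcategories \cite[Lemmas 3.5--3.7, Theorem 3.10, Lemmas 4.2 and 4.3]{LPZ}.

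We need none of these. We prove instead a statement about single objects, which involves neither condition (a) nor $\M_\X$ and $\N_\X$.

\begin{prop}\label{intro-key}{\rm (see Proposition \ref{key})}
Suppose that $\X$ and $W$ satisfy {\rm (b)}. Up to isomorphism, there is at most one indecomposable $U\notin\add(\X\cup\{W\})$ such that $\add(\X\cup\{U\})$ is two-term $\R[1]$-rigid.
\end{prop}

The reason is that, up to duality, each such $U$ comes with a non-zero morphism $W\to U[1]$, and any two of these morphisms factor through each other. As endomorphism rings of indecomposable objects are local, their targets are isomorphic. This one comparison bounds both the number of two-term weak $\R[1]$-cluster tilting subcategories containing $\X$ and the number of new indecomposable objects in each. The exchange triangle becomes a by-product, and so does the following converse. For complexes over a ring it is due to Kimura \cite[Lemma 2.10]{K}.

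\begin{cor}{\rm (see Corollary \ref{converse})}
Suppose that $\X$ satisfies {\rm (b)}. Then $\X$ lies in two different two-term weak $\R[1]$-cluster tilting subcategories if and only if it satisfies {\rm (a)}.
\end{cor}

The remaining ingredients are known, and we prove all of them in full. The octahedron in Proposition \ref{res} is taken from \cite[proof of Theorem 2.4]{ZhZ} and \cite[Lemma 2.15]{LPZ}. Proposition \ref{bon} is Bongartz's construction \cite{B} in the form of \cite[Theorem 3.1]{ZhZ} and \cite[Proposition 3.1]{LPZ}; for its second part compare \cite[Lemma 2.10(c)]{K}. Lemma \ref{sign} is the usual argument that the two terms of a minimal resolution of a rigid object share no summand; see \cite{DK,AI}, \cite[Lemma 2.9]{K} and \cite[Lemma 2.14]{LPZ}. The idea of applying it first to an object of $\R$ and then to $U$ comes from \cite[proof of Theorem 4.4]{LPZ}. Our contribution is the comparison described above, and the observation that with it these few facts suffice.

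Section 2 contains the definitions and three elementary lemmas. Section 3 constructs $\M_\X$ and $\N_\X$. Section 4 proves the results stated above, and Section 5 gives an example.

We use the following conventions. The category $\C$ is triangulated with shift $[1]$, and each of its objects is a finite direct sum of objects with local endomorphism rings. No Hom-finiteness is assumed. Subcategories are full and closed under isomorphisms, and $\add$ denotes closure under finite direct sums and direct summands. The subcategory $\R=\add\R$ satisfies $\Hom_\C(\R,\R[1])=0$. An object $A$ belongs to $\U*\V$ if there is a triangle $U\to A\to V\to U[1]$ with $U\in\U$ and $V\in\V$. The operation $*$ is associative by the octahedral axiom.

\section{Preliminaries}

Put $\A=\R*\R[1]$. For objects $A,B$ of $\C$, let
$$\E(A,B)=[\R[1]](A,B[1])$$
be the group of morphisms $A\to B[1]$ which factor through an object of $\R[1]$. It is an additive subfunctor of $\Hom_\C(-,-[1])$, and $\E(\R,-)=0$ because $\R$ is rigid.

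\begin{defn}[\cite{ZhZ,LPZ}]\label{def}
A subcategory $\U=\add\U$ of $\A$ is
\begin{itemize}
\item[(i)] \emph{two-term $\R[1]$-rigid} if $\E(\U,\U)=0$;
\item[(ii)] \emph{two-term weak $\R[1]$-cluster tilting} if $\R\subseteq\U[-1]*\U$ and
$$\U=\{A\in\A\mid \E(A,\U)=0=\E(\U,A)\};$$
\item[(iii)] \emph{$\R[1]$-functorially finite} if, for all $R\in\R$, there exist a left $\U$-approximation of $R$ and a right $\U$-approximation of $R[1]$.
\end{itemize}
\end{defn}

The inclusion in (ii) says that each $R\in\R$ has a triangle $R\to U^0\to U^1\to R[1]$ with $U^0,U^1\in\U$. The equality in (ii) implies that $\U$ is maximal among two-term $\R[1]$-rigid subcategories.

We call a triangle
\begin{equation}\label{tri}
A\xrightarrow{~x~}B\xrightarrow{~y~}C\xrightarrow{~z~}A[1]
\end{equation}
an \emph{$\E$-triangle} if $z\in\E(C,A)$. This is automatic when $A\in\R$.

\begin{rem}\label{dual}
The setting is self-dual. Replace $\C$ by $\C^{\rm op}$, whose shift is $[-1]$, and replace $\R$ by $\R[1]$. Then $\A$ is unchanged, and $\E(A,B)$ becomes the group of morphisms $B[-1]\to A$ of $\C$ which factor through $\R$. This group is isomorphic to $\E(B,A)$. A triangle $R\to B\to C\to R[1]$ becomes, up to sign, a triangle $R[1]\to C\to B\to R$, so its two middle terms change places. In particular, the three notions of Definition \ref{def} are preserved.
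\end{rem}

\begin{lem}\label{lift}
Let \eqref{tri} be an $\E$-triangle and $V$ an object of $\C$.
\begin{itemize}
\item[\rm (1)] If $\E(C,V)=0$, then every $a\colon A\to V$ factors through $x$.
\item[\rm (2)] If $\E(V,A)=0$, then every $c\colon V\to C$ factors through $y$.
\item[\rm (3)] If $\E(V,B)=0$, then $\E(V,C)=0$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (1) and (2) hold because $a[1]z\in\E(C,V)$ and $zc\in\E(V,A)$. For (3), write an element of $\E(V,C)$ as $c[1]v$ with $v\colon V\to R[1]$, $c\colon R\to C$ and $R\in\R$. Since $\E(R,A)=0$, part (2) gives $c=yb$. Now $b[1]v\in\E(V,B)=0$, so $c[1]v=0$.
\end{proof}

The next lemma is a form of Schanuel's lemma.

\begin{lem}\label{sch}
Let \eqref{tri} and $A\xrightarrow{x'}B'\to C'\xrightarrow{z'}A[1]$ be triangles such that $x$ and $x'$ factor through each other. Then $C$ is a direct summand of $B\oplus C'$.
\end{lem}

\begin{proof}
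Extend the two factorizations to morphisms of triangles which are the identity on $A$. This gives $s\colon C\to C'$ and $t\colon C'\to C$ with $z=z's$ and $z'=zt$. Then $z(1-ts)=0$, so $1_C=ts+yw$ for some $w\colon C\to B$.
\end{proof}

\begin{lem}\label{closed}{\rm (cf.\ \cite[Proposition 2.1]{IY})}
We have $\A*\R[1]=\A$ and $\add\A=\A$.
\end{lem}

\begin{proof}
Rigidity gives $\R[1]*\R[1]=\R[1]$, hence the first equality. Clearly $\A$ is closed under finite direct sums. Let
$$R_1\to R_0\xrightarrow{\binom{a}{a'}}A\oplus A'\to R_1[1]$$
be a triangle with $R_0,R_1\in\R$, and let $K[1]$ and $K'[1]$ be the cones of $a$ and $a'$. The morphism $\binom{a}{a'}$ factors through $a\oplus a'$ by the diagonal, and $a\oplus a'$ factors through $\binom{a}{a'}$ by rigidity. By the dual of Lemma \ref{sch}, $K\oplus K'$ is a direct summand of $R_0\oplus R_0\oplus R_1$. Thus $K\in\R$ and $A\in\A$.
\end{proof}

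\section{Completions of relative rigid subcategories}

\begin{prop}\label{res}
Let $\U$ be a two-term $\R[1]$-rigid subcategory with $\R\subseteq\U[-1]*\U$.
\begin{itemize}
\item[\rm (1)] Every $A\in\A$ with $\E(A,\U)=0$ has an $\E$-triangle \eqref{tri} with $B,C\in\U$.
\item[\rm (2)] $\U$ is two-term weak $\R[1]$-cluster tilting.
\end{itemize}
\end{prop}

\begin{proof}
(1) Choose triangles
$$R_1\xrightarrow{f}R_0\xrightarrow{g}A\to R_1[1]\quad\text{and}\quad R_j\xrightarrow{u_j}U_j\to C_j\xrightarrow{w_j}R_j[1]\quad(j=0,1)$$
with $R_j\in\R$ and $U_j,C_j\in\U$. The octahedral axiom for $u_0f$ gives triangles
$$R_1\xrightarrow{u_0f}U_0\to B\to R_1[1]\quad\text{and}\quad A\to B\to C_0\xrightarrow{g[1]w_0}A[1].$$
The second is an $\E$-triangle, so it remains to show that $B\in\U$. By Lemma \ref{lift}(1), morphisms to objects of $\U$ extend along each of $f$, $u_0$ and $u_1$. Hence $u_0f$ and $u_1$ factor through each other. By Lemma \ref{sch}, $B$ is a direct summand of $U_0\oplus C_1\in\U$.

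(2) If in addition $\E(\U,A)=0$, then the triangle in (1) splits, so $A\in\U$.
\end{proof}

Let $\X$ be two-term $\R[1]$-rigid and $\R[1]$-functorially finite. For each $R\in\R$ choose triangles
\begin{equation}\label{MN}
R\xrightarrow{~l~}X^R\xrightarrow{~m~}M^R\xrightarrow{~d~}R[1]\quad\text{and}\quad R\xrightarrow{~n~}N_R\to X_R\xrightarrow{~r~}R[1],
\end{equation}
where $l$ is a left and $r$ is a right $\X$-approximation. Put
$$\M_\X=\add(\X\cup\{M^R\mid R\in\R\}),\qquad \N_\X=\add(\X\cup\{N_R\mid R\in\R\}).$$
The duality of Remark \ref{dual} interchanges the two constructions. By Lemma \ref{sch} and its dual, they do not depend on the choices.

\begin{prop}\label{bon}
With this notation, the following hold.
\begin{itemize}
\item[\rm (1)] $\M_\X$ and $\N_\X$ are two-term weak $\R[1]$-cluster tilting.
\item[\rm (2)] If $\M_\X=\N_\X$, then $\M_\X=\X$.
\end{itemize}
\end{prop}

\begin{proof}
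(1) By duality it suffices to treat $\M_\X$. It lies in $\A$ by Lemma \ref{closed}, and $\R\subseteq\M_\X[-1]*\M_\X$ by \eqref{MN}. By Proposition \ref{res}(2) we only need $\E(\M_\X,\M_\X)=0$.

Let $e\in\E(M^R,X)$ with $X\in\X$. Since $em\in\E(X^R,X)=0$, we have $e=a[1]d$ for some $a\colon R\to X$. As $a$ factors through $l$ and $l[1]d=0$, we get $e=0$. Thus $\E(\M_\X,\X)=0$. Lemma \ref{lift}(3) then gives $\E(\M_\X,M^R)=0$ for all $R\in\R$.

(2) If $\M_\X=\N_\X$, then $\E(M^R,N_R)=0=\E(X_R,X^R)$. So $l$ and $n$ factor through each other by Lemma \ref{lift}(1). By Lemma \ref{sch}, each $M^R$ is a direct summand of $X^R\oplus X_R\in\X$.
\end{proof}

\section{Almost complete relative cluster tilting subcategories}

Throughout this section $\X$ is two-term $\R[1]$-rigid, $W\notin\X$ is indecomposable, and
$$\LL=\add(\X\cup\{W\})$$
is two-term weak $\R[1]$-cluster tilting. We assume that $\X$ is $\R[1]$-functorially finite only where we say so. Note that $\X$ is not two-term weak $\R[1]$-cluster tilting, since $\X\subsetneq\LL$. By the Krull-Schmidt property, an object of $\LL$ either lies in $\X$ or has $W$ as a direct summand.

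\begin{lem}\label{sign}
Every $A\in\A$ with $\E(A,A)=0=\E(A,\LL)$ has an $\E$-triangle \eqref{tri} such that $B,C\in\LL$ and at least one of $B,C$ lies in $\X$.
\end{lem}

\begin{proof}
Proposition \ref{res}(1) gives an $\E$-triangle \eqref{tri} with $B,C\in\LL$. Write $y$ as a matrix of morphisms between indecomposable objects. An invertible entry can be used to clear its row and column. It therefore splits off a triangle $0\to D\xrightarrow{\sim}D\to0$, and what remains is an $\E$-triangle starting in $A$. So we may assume that no entry is invertible, that is, $y$ lies in the Jacobson radical of $\C$.

Let $f\colon B\to C$ be any morphism. Since $\E(A,A)=0$, Lemma \ref{lift}(2) gives $fx=yg$ with $g\colon A\to B$. Since $\E(C,B)=0$, Lemma \ref{lift}(1) gives $g=hx$ with $h\colon B\to B$. Then $(f-yh)x=0$, so $f=yh+wy$ for some $w\colon C\to C$. Hence every morphism $B\to C$ lies in the radical, and $W$ cannot be a direct summand of both $B$ and $C$.
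\end{proof}

\begin{prop}\label{key}
Up to isomorphism, there is at most one indecomposable object $U\notin\LL$ such that $\add(\X\cup\{U\})$ is two-term $\R[1]$-rigid.
\end{prop}

\begin{proof}
{\bf Step 1:} We reduce to the case where $\E(U,\LL)=0$ for all such $U$.

By Proposition \ref{res}(2), some $R\in\R$ is not in $\X[-1]*\X$. Lemma \ref{sign} therefore gives a triangle $R\to L^0\to L^1\to R[1]$ with $L^0,L^1\in\LL$, exactly one of which lies in $\X$. The proposition is self-dual, so by Remark \ref{dual} we may assume that $L^0\in\X$ and that $W$ is a direct summand of $L^1$. By Lemma \ref{lift}(3), $\E(U,\X)=0$ now implies $\E(U,W)=0$.

{\bf Step 2:} We attach to each such $U$ a non-zero element $\zeta\in\E(W,U)$.

By Step 1 and Lemma \ref{sign}, there is an $\E$-triangle
$$U\to B\xrightarrow{~y~}C\xrightarrow{~z~}U[1]$$
with $B,C\in\LL$, one of which lies in $\X$. If $C\in\X$, then $z=0$ and $U$ is a direct summand of $B\in\LL$, which is excluded. So $B\in\X$, and there are $i\colon W\to C$ and $p\colon C\to W$ with $pi=1_W$. Put $\zeta=zi$. If $\zeta$ were zero, then $i$ would factor through $y$, and $W$ would be a direct summand of $B\in\X$. Hence $\zeta\neq0$.

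{\bf Step 3:} We compare two such objects $U$ and $U'$, with elements $\zeta$ and $\zeta'$.

Since $B\in\X$, we have $\zeta'py\in\E(B,U')=0$. So there is $\sigma\colon U[1]\to U'[1]$ with
\begin{equation}\label{sigma}
\sigma z=\zeta'p,\qquad\text{and hence}\qquad\sigma\zeta=\zeta'.
\end{equation}
By symmetry, $\sigma'\zeta'=\zeta$ for some $\sigma'\colon U'[1]\to U[1]$. Then $1-\sigma'\sigma$ annihilates $\zeta\neq0$, so it is not invertible. As $\End_\C(U[1])$ is local, $\sigma'\sigma$ is invertible. Thus $U$ is a direct summand of the indecomposable object $U'$, and $U\cong U'$.
\end{proof}

Theorem \ref{intro-main} follows at once.

\begin{thm}\label{main}
At most two two-term weak $\R[1]$-cluster tilting subcategories contain $\X$, and each of them is obtained by adding one indecomposable object to $\X$. If $\X$ is $\R[1]$-functorially finite, then there are exactly two, namely $\M_\X$ and $\N_\X$.
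\end{thm}

\begin{proof}
Let $\U\neq\LL$ be such a subcategory. Then $\U\neq\X$, and $W\notin\U$ by the maximality of $\LL$. So $\U$ has indecomposable objects outside $\X$, and none of them lies in $\LL$. All of them are therefore isomorphic to the unique object $U$ of Proposition \ref{key}. Hence $\U=\add(\X\cup\{U\})$, which proves the first assertion.

If $\X$ is $\R[1]$-functorially finite, then $\M_\X$ and $\N_\X$ are such subcategories by Proposition \ref{bon}(1). In particular $\M_\X\neq\X$, so $\M_\X\neq\N_\X$ by Proposition \ref{bon}(2).
\end{proof}

We record two by-products of the argument.

\begin{cor}\label{converse}
Suppose that $\X$ lies in a second two-term weak $\R[1]$-cluster tilting subcategory $\U=\add(\X\cup\{U\})\neq\LL$, where $U$ is indecomposable.
\begin{itemize}
\item[\rm (1)] After possibly interchanging $U$ and $W$, there is an $\E$-triangle $U\to X\to W\to U[1]$ with $X\in\X$.
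\item[\rm (2)] $\X$ is $\R[1]$-functorially finite.
\end{itemize}
\end{cor}

\begin{proof}
(1) We use the proof of Proposition \ref{key}; the dual case in Step 1 accounts for the interchange. Take $U'=U$ and $\zeta'=\zeta$ in \eqref{sigma}. Since $\sigma\zeta=\zeta\neq0$, the morphism $\sigma$ is invertible. So $z$ is isomorphic to $(\zeta\ \ 0)\colon W\oplus C'\to U[1]$, where $C'$ is the kernel of $p$. Complete $\zeta$ to a triangle $U\to X\to W\xrightarrow{\zeta}U[1]$. Then $X\oplus C'\cong B\in\X$.

(2) The hypothesis is symmetric in $U$ and $W$, so we may use the triangle in (1). Let $R\in\R$. By Lemma \ref{lift}(2), every morphism $R\to W$ factors through $X$. Hence every morphism from $R$ to an object of $\LL$ factors through $\X$. Take a triangle $R\to L^0\to L^1\to R[1]$ with $L^0,L^1\in\LL$, and factor its first morphism as $R\to X'\to L^0$ with $X'\in\X$. By Lemma \ref{lift}(1), $R\to X'$ is a left $\X$-approximation. The dual argument, with $U$ and $\U$ in place of $W$ and $\LL$, gives a right $\X$-approximation of $R[1]$.
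\end{proof}

\section{An example}

Under condition (b) alone, the number in Theorem \ref{main} can be one or two. The following family shows both cases. For other examples of the first case see \cite[Example 2.13]{K} and \cite[Example 7.1]{LPZ}.

\begin{exm}
Let $V$ be a vector space over a field $k$, let $\Lambda=\left(\begin{smallmatrix}k&V\\0&k\end{smallmatrix}\right)$, and let $\C=\mathrm K^b(\mathsf{proj}\,\Lambda)$. The ring of chain endomorphisms of a bounded complex of finitely generated projective modules is finite dimensional modulo an ideal of square zero. So these complexes form a Krull-Schmidt category, and its quotient $\C$ is Krull-Schmidt too.

Let $P$ and $Q$ be the two indecomposable projective modules, labelled so that $\Hom_\Lambda(P,Q)\cong V$. Take $\R=\add(P\oplus Q)$, $\X=\add Q$ and $W=P$. Then $\LL=\R$ is two-term weak $\R[1]$-cluster tilting by Proposition \ref{res}(2). Zero morphisms are right $\X$-approximations of the objects of $\R[1]$. Since $\End_\Lambda(Q)=k$, the object $P$ has a left $\X$-approximation precisely when $V$ is finite dimensional.

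If $\dim V=n$ is finite, then by Theorem \ref{main} the two completions of $\X$ are
$$\N_\X=\R\quad\text{and}\quad\M_\X=\add\bigl(Q\oplus\operatorname{Cone}(P\to Q^n)\bigr),$$
where the components of $P\to Q^n$ form a basis of $V$. If $\dim V$ is infinite, then by Theorem \ref{main} and Corollary \ref{converse} the only two-term weak $\R[1]$-cluster tilting subcategory containing $\X$ is $\R$.
\end{exm}

\end{document}
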